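\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cU}{\mathcal U}
\newcommand{\cT}{\mathcal T}
\newcommand{\one}{\mathbf 1}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\norm}[1]{\lVert #1\rVert_1}

\title{Determinantal Point Processes with Budgets Written in Binary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A determinantal point process (DPP) selects a set $S$ with probability proportional to a principal minor of a positive semidefinite kernel. Celis, Deshpande, Kathuria, Straszak and Vishnoi showed how to count and sample under a budget constraint $c(S)\le C$ in time polynomial in $\norm c$. Their algorithm needs only an oracle for the generating polynomial of the measure.

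With the same oracle, we give a deterministic approximation algorithm whose running time is polynomial in $\log\norm c$. It yields an FPTAS and an exact sampler for DPPs with costs in binary in two settings: nonnegative costs when the kernel has polynomially bounded diagonal, and arbitrary costs when it has polynomially bounded condition number. For the number of bases within a budget we obtain an FPTAS for regular matroids, including spanning trees, and an FPRAS for all matroids.

In the oracle model we prove that some such hypothesis is necessary, and that $\norm c$ evaluations are optimal for general measures up to a logarithmic factor. For DPPs, removing the hypothesis would give a randomized FPTAS for the constrained minimum spanning tree problem. We leave this open, but give a deterministic $(m/\eps)^{O(\log^2m)}$-time approximation scheme for that problem.
\end{abstract}

\section{Introduction}

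Many sampling tasks call for a subset of a data set that is both random and diverse. Determinantal point processes are a standard model for this purpose \cite{KT12}. Given a positive semidefinite (PSD) kernel $L\in\R^{m\times m}$, the process gives a set $S\subseteq[m]$ the weight $\det(L_{S,S})$. This is the squared volume spanned by the feature vectors of the items in $S$, so similar items are rarely chosen together.

In applications the sample often has to satisfy side conditions. Two kinds were singled out by Celis, Deshpande, Kathuria, Straszak and Vishnoi \cite{CDKSV17}.
\begin{itemize}
\item \emph{Partition constraints} prescribe how many items come from each group. Constantly many groups were handled in \cite{CDKSV17}. Chen and Liu \cite{CL26} recently gave an FPRAS for any number of groups, and indeed for any matroid constraint.
\item \emph{Budget constraints} require the total cost $c(S)=\sum_{i\in S}c_i$ to be at most $C$. The main theorem of \cite{CDKSV17} solves the counting problem, and hence the sampling problem, in time polynomial in $m$ and $\norm c$. When the costs are written in binary this is exponential, and exact counting is $\#\mathbf P$-hard.
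\end{itemize}
The hardness of exact counting leaves room for approximation. Rounding the costs is not enough, because the sets just above the budget can outweigh all the sets below it. For product measures the problem is that of counting knapsack solutions, which has approximation schemes \cite{MS04,Dyer03,GKM11}. These exploit the independence of the items. We know of no previous polynomial-time scheme for correlated DPPs with binary costs, or even for counting the spanning trees of cost at most $C$.

This paper gives such schemes. We approximate the indicator of the budget constraint by a short combination of tests that involve only small numbers, and evaluate each test exactly through the generating polynomial. For matroids whose generating polynomial cannot be evaluated, we use a spectral gap to show that exponential tilting gives an efficient rejection sampler. The running times depend polynomially on a smoothness parameter of the measure. We prove that this dependence is unavoidable for general measures, and we make partial progress on removing it for DPPs.

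\subsection{Our Framework and Results}

Let $\mu:2^{[m]}\to\R_{\ge0}$, and write $\mu(\mathcal A)=\sum_{S\in\mathcal A}\mu(S)$ for a family $\mathcal A$. As in \cite{CDKSV17}, we access $\mu$ through an \emph{evaluation oracle} for
\[
g_\mu(x)=\sum_{S\subseteq[m]}\mu(S)\prod_{i\in S}x_i .
\]
Our algorithms query rational points of polynomial bit length. Running times are also polynomial in the length of the input numbers and of the oracle's answers. Logarithms are to base two.

\begin{definition}[Counting and Sampling]
Given costs $c^1,\dots,c^p\in\Z^m$ and budgets $C_1,\dots,C_p\in\Z$, let
\[
\cF=\{S: c^k(S)\le C_k\text{ for all }k\},\qquad
\cF^{+\delta}=\{S: c^k(S)\le C_k+\delta\norm{c^k}\text{ for all }k\}.
\]
The counting problem is to compute $Z=\mu(\cF)$. The sampling problem, for $Z>0$, is to output $S\in\cF$ with probability $\mu(S)/Z$. We put $W=2+\max_k\norm{c^k}$. The number $p$ of constraints is always a constant.
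\end{definition}

Our first result makes no assumption on $\mu$ or on the signs of the costs.

\begin{theorem}[Counting under Binary Budgets]\label{thm:general}
Given an evaluation oracle for $g_\mu$ and $\delta\in(0,1]$, one can deterministically compute a number $\widetilde Z$ with
\[
|\widetilde Z-Z|\le\delta\,\mu(\cF^{+\delta})
\]
in time $\poly(m,\log W,1/\delta)$. If $\delta\le1/W$, then $\widetilde Z=Z$.
\end{theorem}

The case $\delta=1/W$ is the main theorem of \cite{CDKSV17}. Rounding alone has an error equal to the whole mass just above the budget, whereas here that mass is multiplied by $\delta$. So we obtain a relative approximation as soon as $\mu(\cF^{+\delta})$ is within a polynomial factor of $Z$. The following conditions let us arrange this.

\begin{definition}[Smoothness]
Let $\kappa\ge1$. The measure $\mu$ is \emph{$\kappa$-deletion-smooth} if $\mu(S)\le\kappa\,\mu(S-i)$ whenever $i\in S$. It is \emph{$\kappa$-exchange-smooth} if its support is the set of bases of a matroid and $\mu(B)\le\kappa\,\mu(B')$ for all bases with $|B\setminus B'|=1$.
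\end{definition}

Both conditions are local, and they allow the weights of distant sets to differ exponentially.

\begin{theorem}[FPTAS and Exact Sampling]\label{thm:fptas}
Suppose that we are given $\kappa$ and an evaluation oracle for $g_\mu$, and that either
\begin{enumerate}
\item[(a)] $\mu$ is $\kappa$-deletion-smooth and all costs are nonnegative, or
\item[(b)] $\mu$ is $\kappa$-exchange-smooth and $p=1$, with costs of arbitrary signs.
\end{enumerate}
Then $Z$ can be computed deterministically within a factor $1\pm\eps$ in time $\poly(m,\log W,\kappa,1/\eps)$. The sampling problem can be solved exactly in expected time $\poly(m,\log W,\kappa)$.
\end{theorem}

\begin{corollary}[DPPs]\label{cor:dpp}
Let $L$ be a rational PSD matrix and $\mu(S)=\det(L_{S,S})$. The conclusions of Theorem~\ref{thm:fptas} hold
\begin{enumerate}
\item[(a)] for constantly many budgets with nonnegative costs, with $\kappa=\max(1,\max_iL_{ii})$;
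\item[(b)] for one budget with arbitrary costs and $L\succ0$, with $\kappa=\lambda_{\max}(L)/\lambda_{\min}(L)$. Here one may also prescribe $|S\cap P_j|$ for a partition of $[m]$ into constantly many parts $P_j$.
\end{enumerate}
\end{corollary}

Part (a) covers every kernel with unit diagonal, such as a Gaussian or cosine kernel, whatever its rank or conditioning. Two budgets with arbitrary signs cannot be allowed unless $\mathbf P=\mathbf{NP}$: already for $L=I$, deciding whether $Z>0$ then includes Subset Sum.

For bases of matroids, \cite{CDKSV17} requires a regular matroid and unary costs. We remove both requirements.

\begin{theorem}[Bases of Matroids]\label{thm:matroid}
Let $c\in\Z^m$ and $C\in\Z$ be given in binary. The number of bases $B$ with $c(B)\le C$ has
\begin{enumerate}
\item[(a)] a deterministic FPTAS for regular matroids given by a totally unimodular matrix;
\item[(b)] an FPRAS for all matroids given by an independence oracle.
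\end{enumerate}
One can sample uniformly from these bases exactly in expected polynomial time in case (a), and within total variation distance $\eps$ in time $\poly(m,\log W,1/\eps)$ in case (b).
\end{theorem}

The most desirable form of Theorem~\ref{thm:fptas} would have no smoothness hypothesis, or would depend only on $\log\kappa$. That statement is false, even for randomized algorithms.

\begin{theorem}[Hardness of Approximate Counting]\label{thm:lower}
Let $n=2^h$ and $m=2h$. There are a nonnegative cost vector with $\norm c<2n$ and a budget with the following property. Any randomized algorithm that, for every $4n^5$-deletion-smooth $\mu$, finds $Z$ within a factor $2$ with probability $2/3$ must evaluate $g_\mu$ at $\Omega(n/\log n)$ points. This holds even if it may query arbitrary real points.
\end{theorem}

Thus the $\norm c+1$ evaluations used in \cite{CDKSV17} are optimal up to a logarithmic factor for general measures. The polynomial dependence on $\kappa$ in Theorem~\ref{thm:fptas}(a) is also necessary. The hard measures are not determinantal, so the following remains possible.

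\begin{conjecture}\label{conj}
For DPPs with an arbitrary rational PSD kernel and one budget, $Z$ has an FPRAS whose running time is polynomial in the binary length of the input.
\end{conjecture}

We do not prove this conjecture. In Section~\ref{sec:trees} we show that it implies a randomized FPTAS for the \emph{constrained minimum spanning tree} problem: minimize a nonnegative weight $w(T)$ over spanning trees with $c(T)\le C$. To our knowledge no FPTAS is known for this problem, and the best previous schemes take time exponential in $1/\eps$ \cite{HL04,DSS26}. We establish this consequence of the conjecture in quasi-polynomial time.

\begin{theorem}[Cheapest Base of a Given Weight]\label{thm:exact}
Given a matroid represented over $\mathbb Q$, weights $w\in\{0,\dots,\Delta\}^m$ with $\Delta\ge1$, costs $c\in\Z^m$ in binary and a target $P$, one can deterministically find a cheapest base with $w(B)=P$, or report that there is none. The running time is $m^{O(\log m\cdot\log(m\Delta))}$ times a polynomial in the input length.

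Consequently, the constrained minimum spanning tree problem has a deterministic $(1+\eps)$-approximation that respects the budget exactly and runs in time $(m/\eps)^{O(\log^2m)}$ times a polynomial in the input length.
\end{theorem}

\subsection{Other Related Work}

Morris and Sinclair \cite{MS04} gave the first FPRAS for counting knapsack solutions. Dyer \cite{Dyer03} gave one based on rounding and rejection, and Lemma~\ref{lem:delete} is his argument with weights. Deterministic schemes appear in \cite{GKM11}, and faster randomized ones in \cite{CMMZ26}. The branching-program method of \cite{GKM11} handles arbitrary product measures, so for diagonal kernels it needs no bound on $\kappa$.

The proof of Theorem~\ref{thm:general} combines the interpolation method of \cite{CDKSV17} with two known devices. One is the reduction of an inequality to a few equations by bit scaling \cite{NLZ12}. The other is deterministic frequency estimation modulo primes \cite{GM07}. Theorem~\ref{thm:matroid}(b) rests on the spectral gap proved in \cite{ALOV19}. Exponential tilting is classical, and Chen and Liu \cite{CL26} also combine it with a Poincar\'e inequality to make a constraint likely. The determinant identity in Section~\ref{sec:hard} is familiar from online leverage scores \cite{CMP16}.

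Constrained spanning trees have a PTAS \cite{RG96}, an efficient PTAS \cite{HL04}, and a fully polynomial scheme that may exceed the budget \cite{HCP04}. For matroids given by an oracle there is an efficient PTAS \cite{DSS26}, but there is neither an FPTAS nor a pseudo-polynomial algorithm for finding a base of given weight \cite{DKS24}. For linear matroids, algebraic methods find such a base in randomized pseudo-polynomial time \cite{CGM92}, but they treat an additional cost only in unary. Our proof of Theorem~\ref{thm:exact} combines representative families \cite{Lov77,FLPS16} with a container argument in the style of Kleitman and Winston \cite{KW82}.

\section{Counting with Budget Constraints}\label{sec:count}

We use the algorithm of \cite{CDKSV17} in the following form.

\begin{fact}[\cite{CDKSV17}]\label{fact:interp}
Let $t$ be a constant, $a^1,\dots,a^t\in\Z^m$, and $\mu:2^{[m]}\to\R$. Given an evaluation oracle for $g_\mu$, all the sums
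$\mu(\{S:a^1(S)=s_1,\dots,a^t(S)=s_t\})$
can be computed in time polynomial in $m$ and $\max_k\norm{a^k}$.
\end{fact}

Indeed, these sums are the coefficients of the Laurent polynomial obtained by substituting $x_i=\prod_ky_k^{a^k_i}$ in $g_\mu$, and they are recovered by interpolation.

Consider first one constraint $c(S)\le C$. For $j\ge0$ define
\[
c^{[j]}_i=\lfloor c_i/2^j\rfloor,\qquad d_j(S)=c^{[j]}(S)-\lfloor C/2^j\rfloor,\qquad \cU_j=\{S:d_j(S)\le0\}.
\]
Let $J$ be the largest integer with $m(2^J-1)\le\delta\norm c$, so that $0\le J\le\log W$. Let $R=\{1,\dots,m\}\times\{1-m,\dots,0\}$.

\begin{lemma}\label{lem:round}
We have $\cF=\cU_0\subseteq\cU_1\subseteq\dots\subseteq\cU_J\subseteq\cF^{+\delta}$ and $\norm{c^{[J]}}\le3m/\delta$. Moreover, $S\in\cU_{j+1}\setminus\cU_j$ if and only if $(d_j(S),d_{j+1}(S))\in R$.
\end{lemma}

\begin{proof}
Separating the lowest bits gives $-1\le d_j(S)-2d_{j+1}(S)\le m$. Hence $d_j\le0$ implies $d_{j+1}\le0$. If $d_j\ge1$ and $d_{j+1}\le0$, the same inequality gives $d_j\le m$ and $d_{j+1}\ge(1-m)/2\ge1-m$. This proves the claim about $R$, whose converse direction is immediate.

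For $S\in\cU_J$ we have $c(S)\le2^Jc^{[J]}(S)+m(2^J-1)\le C+\delta\norm c$. Finally, the maximality of $J$ gives $\norm c/2^J<2m/\delta$, and $\norm{c^{[J]}}\le\norm c/2^J+m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
If some $C_k<-\norm{c^k}$, then $Z=0$. If $C_k>\norm{c^k}$, we may replace it by $\norm{c^k}$. So assume $|C_k|\le W$ for all $k$.

Fix one constraint and use the notation above. Then $|d_j(S)|\le2W$ for all $j$ and $S$. For a prime $q$, let $h_{j,q}(S)=1$ if $(d_j(S),d_{j+1}(S))$ is congruent modulo $q$ to a point of $R$, and let $h_{j,q}(S)=0$ otherwise.

If $S\in\cU_{j+1}\setminus\cU_j$, then $h_{j,q}(S)=1$ for every $q$. For any other $S$, one of the two coordinates lies outside its interval. Then $h_{j,q}(S)=1$ forces $q$ to divide one of $m$ fixed nonzero integers of absolute value at most $2W+m$. At most $m\log(2W+m)$ primes do so.

Let $\mathcal Q$ consist of the first $N=1+\lceil pJm\log(2W+m)/\delta\rceil$ primes, and set
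\[
\varphi=\one_{\cU_J}\cdot\Bigl(1-\frac1N\sum_{j=0}^{J-1}\sum_{q\in\mathcal Q}h_{j,q}\Bigr).
\]
Since $\one_{\cU_0}=\one_{\cU_J}-\sum_{j<J}\one_{\cU_{j+1}\setminus\cU_j}$, the preceding paragraph gives the pointwise bounds
\[
\one_{\cU_0}-\frac\delta p\,\one_{\cU_J}\le\varphi\le\one_{\cU_0}.
\]
In particular, $|\varphi|\le\one_{\cU_J}$.

Now form such a function $\varphi_k$ for each of the $p$ constraints. Let $\cU\subseteq\cF^{+\delta}$ be the intersection of the $p$ families $\cU_J$. Replacing one factor at a time shows that $|\prod_k\varphi_k-\one_\cF|\le\delta\one_\cU$. Therefore
\[
\widetilde Z=\sum_S\mu(S)\prod_{k=1}^p\varphi_k(S)
\]
has the required accuracy. If $\delta\le1/W$, then $J=0$ for every constraint and $\widetilde Z=Z$.

It remains to compute $\widetilde Z$. Each $\varphi_k$ is a linear combination of at most $1+N\log W$ terms. Each term depends on $S$ only through at most three linear forms: $c^{[J]}$, and the entrywise residues of $c^{[j]}$ and $c^{[j+1]}$ modulo $q$. Their norms are at most $\max(3m/\delta,mq)$, and $q=O(N^2)$. Expanding the product gives polynomially many terms, each depending on at most $3p$ small linear forms. Fact~\ref{fact:interp} evaluates each of them.
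\end{proof}

To obtain relative error, we show that $\cF^{+\delta}$ is not much heavier than $\cF$ after a preprocessing step.

\begin{lemma}\label{lem:delete}
Let $\mu$ be $\kappa$-deletion-smooth, and suppose that $0\le c_i^k\le C_k$ for all $i,k$. Then $\mu(\cF^{+\delta})\le(1+m\kappa)^pZ$ for $\delta\le m^{-2}$.
\end{lemma}

\begin{proof}
As $\norm{c^k}\le mC_k$, every $S\in\cF^{+\delta}$ satisfies $c^k(S)\le(1+1/m)C_k$. For each violated constraint, mark an element of $S$ that is most expensive for that constraint. Removing it multiplies the cost by at most $1-1/m$. So the set $T$ of marked elements has $|T|\le p$ and $S\setminus T\in\cF$. Also $\mu(S)\le\kappa^{|T|}\mu(S\setminus T)$. The pair $(S\setminus T,T)$ determines $S$, and $\sum_{|T|\le p}\kappa^{|T|}\le(1+m\kappa)^p$.
\end{proof}

\begin{lemma}\label{lem:exchange}
Let $\mu$ be $\kappa$-exchange-smooth and $p=1$. Using an independence oracle, one can in polynomial time either find that $Z=0$, or compute a nonnegative integer cost vector $c'$ and a budget $C'$ with the following properties. They define the same feasible bases as $(c,C)$, and for the new instance $\mu(\cF^{+\delta})\le(1+m^2\kappa)Z$ whenever $\delta\le m^{-3}$.
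\end{lemma}

\begin{proof}
Find a cheapest base $B_0$ by the greedy algorithm, and put $D=C-c(B_0)$. If $D<0$, then $Z=0$. Otherwise let $\gamma_1<\dots<\gamma_s$ be the distinct costs, and let $E_a=\{i:c_i\le\gamma_a\}$. The greedy base satisfies $|B_0\cap E_a|=\mathrm{rank}(E_a)$ for every $a$. Hence, for every base $B$,
\[
c(B)-c(B_0)=\sum_{a<s}(\gamma_{a+1}-\gamma_a)\bigl(\mathrm{rank}(E_a)-|B\cap E_a|\bigr),
\]
and the second factors are nonnegative integers.

Define $c'$ by moving the lowest cost to $0$ and replacing each gap $\gamma_{a+1}-\gamma_a$ by its minimum with $D+1$. This does not change whether the displayed sum is at most $D$. So $C'=c'(B_0)+D$ defines the same feasible bases. Moreover, $\norm{c'}\le m^2(D+1)$.

Let $B$ be a base in $\cF^{+\delta}\setminus\cF$, and let $x=c'(B)-c'(B_0)$. Then
\[
D+1\le x\le D+(D+1)/m .
\]
By Brualdi's exchange theorem \cite{Bru69}, there is a bijection $\sigma:B\setminus B_0\to B_0\setminus B$ such that every $B-e+\sigma(e)$ is a base. The savings $c'_e-c'_{\sigma(e)}$ sum to $x$. One of them is therefore at least $x/m\ge(D+1)/m\ge x-D$, and that exchange produces a feasible base $B'$. We have $\mu(B)\le\kappa\mu(B')$, and each $B'$ arises from at most $m^2$ bases $B$.
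\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fptas}]
In case (a), a negative budget gives $Z=0$. Otherwise discard every element that violates some budget on its own, by setting its variable and its costs to zero, and apply Lemma~\ref{lem:delete}. In case (b), a set $T$ is independent exactly when $\mu(\{B:|B\cap T|=|T|\})>0$. This can be tested by Fact~\ref{fact:interp}, so Lemma~\ref{lem:exchange} applies.

In both cases we obtain an equivalent instance with $\mu(\cF^{+\delta})\le\Lambda Z$ for all $\delta\le m^{-3}$, where $\Lambda=\poly(m,\kappa)$ is known. Theorem~\ref{thm:general} with $\delta=\min(m^{-3},\eps/\Lambda)$ gives the approximation.

For sampling, take $\delta=m^{-3}$ and the family $\cU$ from the proof of Theorem~\ref{thm:general}. It is defined by $p$ small linear forms. We sample exactly from $\mu$ restricted to $\cU$ by deciding on the elements one at a time. Having included $Y$ and excluded $Y'$, the relevant mass is that of the sets in $\cU$ with $|S\cap Y|-|S\cap Y'|=|Y|$, and Fact~\ref{fact:interp} computes it. We repeat until the sample lies in $\cF$. Each trial succeeds with probability $Z/\mu(\cU)\ge1/\Lambda$.
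\end{proof}

\section{Determinantal Point Processes}

For $\mu(S)=\det(L_{S,S})$ we have $g_\mu(x)=\det(I+XL)$, where $X$ is the diagonal matrix with entries $x_i$. Gaussian elimination therefore provides an evaluation oracle, and it remains to check smoothness.

\begin{proof}[Proof of Corollary~\ref{cor:dpp}]
Fischer's inequality gives $\det(L_{S,S})\le L_{ii}\det(L_{S-i,S-i})$ for $i\in S$. Part (a) follows from Theorem~\ref{thm:fptas}(a).

For part (b), let $i\notin T$. Then
\[
\frac{\mu(T+i)}{\mu(T)}=\frac1{\bigl((L_{T+i,T+i})^{-1}\bigr)_{ii}}\in[\lambda_{\min}(L),\lambda_{\max}(L)],
\]
because the eigenvalues of a principal submatrix lie in this interval. So the restriction of $\mu$ to the sets with prescribed values of $|S\cap P_j|$ is $\kappa$-exchange-smooth on a partition matroid. Its generating polynomial is evaluated at $x$ by applying Fact~\ref{fact:interp} to the function $S\mapsto\mu(S)\prod_{i\in S}x_i$ and the indicator vectors of the parts. Theorem~\ref{thm:fptas}(b) now applies. As the known bound on the condition number one may use $\mathrm{tr}(L)\,\mathrm{tr}(L^{-1})\le m^2\kappa$.

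Without partition constraints, treat each cardinality separately and add the estimates. To sample, begin each trial by choosing a cardinality with probability proportional to the mass of its family $\cU$.
\end{proof}

\section{Hardness Result}\label{sec:hard}

We arrange the weights $\mu(S)$ in a square matrix so that the feasible sets form a triangle. Extra weight is hidden at one entry on the boundary of the triangle, and the heavy entries just outside it mask that entry from almost every query.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Give each half of $[m]$ the costs $1,2,\dots,2^{h-1}$, and let $C=n-1$. Identify $S$ with the pair $(i,t)\in[n]^2$ for which its first half costs $i-1$ and its second half costs $n-t$. Then $S$ is feasible exactly when $i\le t$.

For any query point $x$, the monomial of $S$ factors as $u_iv_t$ for some $u,v\in\R^n$. We may therefore strengthen the oracle so that a query $u\in\R^n$ returns $\sum_iu_i\mu(i,t)$ for every column $t$. We may assume that the queries are linearly independent and that there are at most $q$ of them.

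\emph{The instances.} Put $K=n^5$. Let $\sigma_{it}=1$ for $i\le t$ and $\sigma_{it}=K$ for $i>t$. Under the distribution $\mathcal D_0$, the entries $\mu(i,t)$ are independent Gaussians with mean $n\sigma_{it}$ and standard deviation $\sigma_{it}$. For $t\in[n]$, the distribution $\mathcal D_t$ is obtained from $\mathcal D_0$ by adding $n^4$ to $\mu(t,t)$.

With probability $1-o(1)$, every Gaussian is within $n\sigma_{it}/2$ of its mean. On this event all weights lie in $[n/2,2n^6]$, so $\mu$ is positive and $4n^5$-deletion-smooth. Furthermore, $Z\le3n^3/2$ under $\mathcal D_0$, while $Z\ge n^4$ under $\mathcal D_t$. For large $n$, the output distributions of a correct algorithm under $\mathcal D_0$ and $\mathcal D_t$ must thus have total variation distance at least $1/3-o(1)$.

\emph{Few columns are exposed.} Suppose that $q'\le q$ queries have been made. Let $a_1,\dots,a_n\in\R^{q'}$ be the rows of the matrix that has these queries as its columns. Define
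\[
M_t=\sum_{i\le t}a_ia_i^\top+K^2\sum_{i>t}a_ia_i^\top\quad(0\le t\le n),\qquad
\ell_t=a_t^\top M_t^{-1}a_t\quad(1\le t\le n).
\]
Since $\sigma_{tt}=1$, the number $\ell_t$ is the squared length of the projection of the unit vector $e_t$ onto the span of the rescaled queries $(\sigma_{it}u_i)_{i\in[n]}$. In particular, it can only increase as queries are added.

We have $M_{t-1}=M_t+(K^2-1)a_ta_t^\top$ and $M_0=K^2M_n$. Taking determinants,
\[
\prod_{t=1}^n\bigl(1+(K^2-1)\ell_t\bigr)=K^{2q'}.
\]
Call $t$ \emph{exposed} if $\ell_t>1/(K^2-1)$. In every execution, at most $2q\log K=10q\log n$ columns are exposed. Fix a column $t$ that is exposed with probability at most $10q\log n/n$ under $\mathcal D_0$.

\emph{An unexposed column reveals little.} Stop the algorithm just before any query that would expose $t$. Condition on its random coins and on the other columns, which have the same law under both distributions and are independent of column $t$. After centering and rescaling, column $t$ is a standard Gaussian vector under $\mathcal D_0$, and it is shifted by $n^4e_t$ under $\mathcal D_t$.

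By Gram--Schmidt, the answers are equivalent to the inner products of this vector with adaptively chosen orthonormal vectors $f_1,f_2,\dots$. Given the past, the $k$th answer has law $N(0,1)$ in the first case and $N(n^4\langle f_k,e_t\rangle,1)$ in the second. In the stopped execution $\sum_k\langle f_k,e_t\rangle^2\le1/(K^2-1)$. By the chain rule, the relative entropy between the two stopped transcripts is at most $n^8/(2(K^2-1))\le n^{-2}$. Pinsker's inequality lets us couple them so that they agree with probability at least $1-1/n$.

When they agree and the algorithm was not stopped, the outputs agree. Hence
\[
\frac13-o(1)\le\frac1n+\frac{10q\log n}{n},
\]
which gives $q=\Omega(n/\log n)$.
\end{proof}

\section{Budget-Constrained Sampling and Counting for Matroids}\label{sec:matroid}

The indicator function of the bases of a matroid is $1$-exchange-smooth. For a regular matroid, choose a totally unimodular representation $A\in\Z^{m\times r}$ of rank $r$. By the Cauchy--Binet formula, its generating polynomial is $\det(A^\top XA)$, as used in \cite{CDKSV17}. Theorem~\ref{thm:matroid}(a) thus follows from Theorem~\ref{thm:fptas}(b).

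For general matroids no evaluation oracle is available, and we use log-concavity instead. A polynomial with nonnegative coefficients is \emph{strongly log-concave} if it and all its nonzero iterated partial derivatives are log-concave on the positive orthant. This class is closed under differentiation and under scaling the variables by nonnegative numbers. It contains the base generating polynomial of every matroid \cite{AOV18,ALOV19}.

The \emph{down-up walk} for a distribution $\pi$ on $r$-sets deletes a uniformly random element, and then adds an element with probability proportional to the $\pi$-weight of the resulting set. It is reversible with respect to $\pi$.

\begin{fact}[{\cite[Theorem 1.1]{ALOV19}}]\label{fact:gap}
If $g_\pi$ is strongly log-concave, the down-up walk has spectral gap at least $1/r$. Started at $B$, it is within total variation distance $\eta$ of $\pi$ after $O(r\log(1/(\eta\,\pi(B))))$ steps.
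\end{fact}

Theorem~\ref{thm:matroid}(b) is the case $\kappa=1$ of the following result.

\begin{theorem}\label{thm:lc}
Let $\mu$ be $\kappa$-exchange-smooth with $g_\mu$ strongly log-concave. Suppose that we are given $\kappa$, an oracle for the values $\mu(B)$, and an independence oracle for the matroid. For one budget with arbitrary costs, one can estimate $Z$ within a factor $1\pm\eps$ with probability $3/4$, and sample within total variation distance $\eps$, in time $\poly(m,\log W,\kappa,1/\eps)$.
\end{theorem}

For an integer vector $b\ge0$ and $z\in(0,1]$, define
\[
G(z)=\sum_B\mu(B)z^{b(B)},\qquad \pi_z(B)=\frac{\mu(B)z^{b(B)}}{G(z)} .
\]
If $\cU=\{B:b(B)\le\beta\}$, the Chernoff bound says that $\mu(\cU)\le z^{-\beta}G(z)$. The next lemma shows that this is tight up to a polynomial factor when $\beta$ is close to a median under $\pi_z$.

\begin{lemma}\label{lem:chernoff}
For $\mu$ as in Theorem~\ref{thm:lc},
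\[
\frac{z^\beta\mu(\cU)}{G(z)}\ge\frac{\pi_z(\cU)\,(1-\pi_z(\cU))}{m^2\kappa}.
\]
\end{lemma}

\begin{proof}
We may assume that the rank $r$ is positive. Let $Q$ be the transition matrix of the down-up walk for $\pi_z$. The spectral gap, applied to $\one_\cU$, gives
\[
\sum_{B\in\cU,\ B'\notin\cU}\pi_z(B')Q(B',B)\ge\frac1r\,\pi_z(\cU)(1-\pi_z(\cU)).
\]
A term is nonzero only if $B$ and $B'$ are bases that differ by one exchange. In that case $Q(B',B)\le1/r$. Also $\pi_z(B')\le\kappa\mu(B)z^\beta/G(z)$, since $b(B')>\beta$ and $z\le1$. Each $B$ has at most $m^2$ neighbours, so the left side is at most $m^2\kappa z^\beta\mu(\cU)/(rG(z))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lc}]
Apply Lemma~\ref{lem:exchange}, and then Lemma~\ref{lem:round} with $\delta=m^{-3}$. Unless $Z=0$, we obtain a feasible base $B_0$, an integer vector $b\ge0$ with $\norm b\le H:=3m^4$, and an integer $\beta$. The family $\cU=\{B:b(B)\le\beta\}$ contains all feasible bases and satisfies $\mu(\cU)\le(1+m^2\kappa)Z$.

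Let $z_t=(1-1/(10H))^t$, and let $t^*$ be the least $t$ with $z_t\le(2\kappa)^{-m}$. Then $t^*=O(Hm\log(2\kappa))$. Any two bases are joined by at most $m$ exchanges, so their $\mu$-weights differ by a factor of at most $\kappa^m$. Hence $\log(1/\pi_{z_t}(B_0))$ is polynomially bounded for $t\le t^*$, and Fact~\ref{fact:gap} lets us sample from each $\pi_{z_t}$. The sampling error can be made exponentially small, and we ignore it below.

Write $\theta_t=\pi_{z_t}(\cU)$. Bernoulli's inequality gives $\theta_{t+1}\le\frac{10}9\theta_t$. Every base outside $\cU$ has $b(B)\ge b(B_0)+1$, so
\[
1-\theta_{t^*}\le2^m\kappa^mz_{t^*}\,\pi_{z_{t^*}}(B_0)\le\theta_{t^*},
\]
that is, $\theta_{t^*}\ge1/2$.

Estimate every $\theta_t$ within $0.05$, with high probability. Take the first $t$ whose estimate is at least $0.4$, and put $z=z_t$. Then $\theta_t\ge0.35$. If $t=0$, then $z=1$ and $z^\beta\mu(\cU)/G(z)=\theta_0\ge0.35$. If $t>0$, then $\theta_t\le\frac{10}9\cdot0.45=0.5$, and Lemma~\ref{lem:chernoff} gives $z^\beta\mu(\cU)/G(z)\ge1/(6m^2\kappa)$. In this case some base lies outside $\cU$, so $\beta<H$ and $z^\beta$ has polynomial bit length.

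Draw $B$ from $\pi_z$. Reject it if it is infeasible, and otherwise accept it with probability $z^{\beta-b(B)}\le1$. Each feasible $B$ is drawn and accepted with probability $z^\beta\mu(B)/G(z)$, so an accepted sample has the desired law. The total acceptance probability is
\[
\alpha=\frac{z^\beta Z}{G(z)}\ge\frac1{6m^2\kappa(1+m^2\kappa)}.
\]
This gives the sampler, and polynomially many trials estimate $\alpha$ to relative error $\eps/3$. Conditioning on the presence or absence of an element preserves strong log-concavity. The reduction from counting to sampling \cite{JVV86} therefore estimates $G(z)$ to the same accuracy. We output the resulting estimate of $Z=\alpha z^{-\beta}G(z)$.
\end{proof}

\section{Arbitrary Kernels and Constrained Spanning Trees}\label{sec:trees}

\subsection{Counting Implies Optimization}

We first recall the usual scaling of the weights in the constrained minimum spanning tree problem. Guess the largest weight $w^*$ in an optimal tree and delete all heavier edges. If $w^*>0$, replace each $w_e$ by $\lfloor mw_e/(\eps w^*)\rfloor$. A tree within the budget that is optimal for the new weights exceeds the original optimum by at most $\eps w^*$, which is at most $\eps$ times the optimum. It therefore suffices to solve the problem exactly for weights in $\{0,\dots,\Delta\}$, where $\Delta=\lceil m/\eps\rceil$.

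\begin{proposition}\label{prop:mst}
Conjecture~\ref{conj} implies a randomized FPTAS for the constrained minimum spanning tree problem.
\end{proposition}

\begin{proof}
Assume that the weights are scaled and that some spanning tree meets the budget, which the greedy algorithm can check. Give edge $e$ the profit $y_e=m\Delta+1-w_e$. Every spanning tree has larger profit than every forest with fewer edges. So the most profitable forests within the budget are exactly the optimal trees. Let $y^*$ be their profit.

Let $A$ be the signed edge--vertex incidence matrix and $M=2^{m+2}$. Let $V$ have rows $M^{y_e}A_e$, and put $L=VV^\top$. This kernel has bit length $\poly(m,\Delta)$, and
\[
\det(L_{S,S})=M^{2y(S)}\det(A_SA_S^\top).
\]
The last determinant vanishes unless $S$ is a forest. For a forest it is a positive integer, at most $2^m$ by Hadamard's inequality. Thus $M^{2y^*}\le Z\le4^mM^{2y^*}$. As $M^2=16\cdot4^m$, an estimate of $Z$ within a factor $2$ determines $y^*$. We recover an optimal tree by deleting edges as long as $y^*$ is unchanged, amplifying each estimate by taking medians.
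\end{proof}

\subsection{A Quasi-Polynomial Algorithm}

Let $v_1,\dots,v_m\in\mathbb Q^r$ represent a matroid of rank $r$. Replacing $c_i$ by $2^mc_i+2^{i-1}$, we may assume that distinct sets have distinct costs. Let $B^*$ be the cheapest base with $w(B^*)=P$, if there is one. We construct a short list of sets of size at most $3r/2$, one of which contains $B^*$. Passing to the dual matroid then halves the rank.

Set $N=m\Delta+1$, and let $d$ be the least integer with $(3/2)^d>N$. Suppose that $r>d$. For a $d$-set $T$, let $v_T=\bigwedge_{i\in T}v_i$, a vector in a space of dimension $\binom rd$. Let $\cT$ be the family of $d$-sets $T$ such that
\[
v_T\notin\mathrm{span}\{v_{T'}:|T'|=d,\ w(T')=w(T),\ c(T')<c(T)\}.
\]

\begin{lemma}\label{lem:rep}
We have $|\cT|\le N\binom rd$, and $\cT$ contains every $d$-subset of $B^*$.
\end{lemma}

\begin{proof}
The members of $\cT$ with a given weight have linearly independent vectors $v_T$, and there are at most $N$ possible weights. This proves the bound.

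Suppose that a $d$-set $T\subseteq B^*$ is not in $\cT$. Then $v_T$ is a linear combination of vectors $v_{T'}$ for cheaper sets $T'$ of the same weight. Since $v_T\wedge v_{B^*\setminus T}\ne0$, one of these sets has $v_{T'}\wedge v_{B^*\setminus T}\ne0$. So $T'$ is disjoint from $B^*\setminus T$, and their union is a base of weight $P$ that is cheaper than $B^*$. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:container}
From $\cT$ one can compute, in time $m^{O(d)}$, a list of at most $m^d$ sets of size at most $3r/2$, one of which contains $B^*$.
\end{lemma}

\begin{proof}
For a set $F$ with $|F|=j\le d$, define
\[
\rho(F)=\frac{|\{T\in\cT:F\subseteq T\}|}{\binom{r-j}{d-j}}.
\]
By Lemma~\ref{lem:rep}, $\rho(\emptyset)\le N$, and $\rho(F)\ge1$ whenever $F\subseteq B^*$. For $j<d$, each member of $\cT$ containing $F$ has $d-j$ further elements. Since $\binom{r-j}{d-j}=\frac{r-j}{d-j}\binom{r-j-1}{d-j-1}$, it follows that
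\[
\sum_{e\notin F}\rho(F+e)=(r-j)\,\rho(F).
\]
Hence, if $\rho(F)>0$, the set
\[
U(F)=F\cup\{e\notin F:\rho(F+e)>\tfrac23\rho(F)\}
\]
has at most $j+\frac32(r-j)\le\frac32r$ elements. The list consists of these sets for all $F$ with $|F|<d$ and $\rho(F)>0$.

To see that one of them contains $B^*$, start from $F=\emptyset$. As long as $|F|<d$ and $B^*\not\subseteq U(F)$, add an element of $B^*\setminus U(F)$ to $F$. Each step multiplies $\rho(F)$ by at most $2/3$. After $d$ steps we would have $F\subseteq B^*$ and $\rho(F)\le(2/3)^dN<1$, which is impossible. So the process stops earlier, with $B^*\subseteq U(F)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
If $r\le d$, try all bases. Otherwise compute $\cT$ by Gaussian elimination on the vectors $v_T$, taken in order of cost, and form the list of Lemma~\ref{lem:container}.

For each listed set $U$ of rank $r$, consider the dual of the matroid restricted to $U$. Its rank is $|U|-r\le r/2$, and its bases are the sets $U\setminus B$ for the bases $B\subseteq U$. Solve the problem recursively in this matroid, with the same weights, costs $-c$ and target $w(U)-P$. Take the complement in $U$ of each answer, and return the cheapest set obtained, or report that there is none. Every such set is a base of weight $P$, and a set $U\supseteq B^*$ produces $B^*$ itself.

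We keep $N$ and $d=O(\log(m\Delta))$ fixed throughout. The recursion has depth at most $\log m$ and branches at most $m^d$ ways. Every matroid that occurs is a minor of the input matroid or of its dual, so a representation of polynomial bit length can be computed from the input. Each call therefore takes $m^{O(d)}$ time, up to a polynomial in the input length. This gives the stated bound.

For constrained spanning trees, scale the weights as above and run the algorithm for every $P\in\{0,\dots,m\Delta\}$. Return the tree for the least $P$ whose cheapest tree meets the budget. With $\Delta=\lceil m/\eps\rceil$, the running time is $(m/\eps)^{O(\log^2m)}$ times a polynomial in the input length.
\end{proof}

In particular, Proposition~\ref{prop:mst} cannot be used to refute Conjecture~\ref{conj} through NP-hardness of the spanning tree problem with unary weights, unless NP has quasi-polynomial algorithms. The algorithm above finds one optimal base and does not estimate the total mass of the feasible sets. Whether $Z$ can be approximated for every kernel, even in quasi-polynomial time, remains open.

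\begin{thebibliography}{99}\small
\bibitem{ALOV19} N. Anari, K. Liu, S. Oveis Gharan and C. Vinzant. Log-concave polynomials II: high-dimensional walks and an FPRAS for counting bases of a matroid. STOC 2019.
\bibitem{AOV18} N. Anari, S. Oveis Gharan and C. Vinzant. Log-concave polynomials I: entropy and a deterministic approximation algorithm for counting bases of matroids. arXiv:1807.00929.
\bibitem{Bru69} R. A. Brualdi. Comments on bases in dependence structures. \emph{Bull. Austral. Math. Soc.} 1, 1969.
\bibitem{CGM92} P. M. Camerini, G. Galbiati and F. Maffioli. Random pseudo-polynomial algorithms for exact matroid problems. \emph{J. Algorithms} 13, 1992.
\bibitem{CDKSV17} L. E. Celis, A. Deshpande, T. Kathuria, D. Straszak and N. K. Vishnoi. On the complexity of constrained determinantal point processes. APPROX/RANDOM 2017. arXiv:1608.00554.
\bibitem{CMMZ26} L. Chen, B. Ma, Y. Mao and G. Zhang. Approximately counting knapsack solutions in almost linear time. arXiv:2611.41067.
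\bibitem{CL26} X. Chen and K. Liu. An FPRAS for counting common bases of two matroids. arXiv:2610.06724.
\bibitem{CMP16} M. B. Cohen, C. Musco and J. Pachocki. Online row sampling. APPROX/RANDOM 2016.
\bibitem{DKS24} I. Doron-Arad, A. Kulik and H. Shachnai. Lower bounds for matroid optimization problems with a linear constraint. ICALP 2024. arXiv:2307.07773.
\bibitem{DSS26} I. Doron-Arad, H. Shachnai and G. Shmerler. Tight approximation results for matroid optimization with a linear constraint. arXiv:2609.28708.
\bibitem{Dyer03} M. Dyer. Approximate counting by dynamic programming. STOC 2003.
\bibitem{FLPS16} F. V. Fomin, D. Lokshtanov, F. Panolan and S. Saurabh. Efficient computation of representative families with applications in parameterized and exact algorithms. \emph{J. ACM} 63, 2016.
\bibitem{GM07} S. Ganguly and A. Majumder. CR-precis: a deterministic summary structure for update data streams. ESCAPE 2007.
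\bibitem{GKM11} P. Gopalan, A. Klivans, R. Meka, D. \v Stefankovi\v c, S. Vempala and E. Vigoda. An FPTAS for \#Knapsack and related counting problems. FOCS 2011.
\bibitem{HL04} R. Hassin and A. Levin. An efficient polynomial time approximation scheme for the constrained minimum spanning tree problem using matroid intersection. \emph{SIAM J. Comput.} 33, 2004.
\bibitem{HCP04} S.-P. Hong, S.-J. Chung and B. H. Park. A fully polynomial bicriteria approximation scheme for the constrained spanning tree problem. \emph{Oper. Res. Lett.} 32, 2004.
\bibitem{JVV86} M. Jerrum, L. Valiant and V. Vazirani. Random generation of combinatorial structures from a uniform distribution. \emph{Theoret. Comput. Sci.} 43, 1986.
\bibitem{KW82} D. J. Kleitman and K. J. Winston. On the number of graphs without 4-cycles. \emph{Discrete Math.} 41, 1982.
\bibitem{KT12} A. Kulesza and B. Taskar. Determinantal point processes for machine learning. \emph{Found. Trends Mach. Learn.} 5, 2012.
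\bibitem{Lov77} L. Lov\'asz. Flats in matroids and geometric graphs. In \emph{Combinatorial Surveys}, 1977.
\bibitem{MS04} B. Morris and A. Sinclair. Random walks on truncated cubes and sampling 0-1 knapsack solutions. \emph{SIAM J. Comput.} 34, 2004.
\bibitem{NLZ12} J. Nederlof, E. J. van Leeuwen and R. van der Zwaan. Reducing a target interval to a few exact queries. MFCS 2012.
\bibitem{RG96} R. Ravi and M. X. Goemans. The constrained minimum spanning tree problem. SWAT 1996.
\end{thebibliography}

\end{document}
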